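# Rigidity of Dulac germs: the Klein bottle is the only exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Return maps of analytic hyperbolic polycycles are Dulac germs. We determine which ramified Dulac germs are formally rigid and which are topologically rigid. Both properties hold unless the germ and the deck transformation generate the Klein bottle group. The exceptions form countably many explicit formal classes, whose functional moduli we compute. We also prove that formal and topological conjugacy coincide for ramified Dulac germs. This extends the rigidity theorem of Panazzolo, Resman and Teyssier from saddle loops to all Dulac germs, corrects it in one case, and answers their questions on topological rigidity.

## 1. Introduction

### Setting

Write $z=x+iy$, where $e^{-z}$ is the coordinate on a transversal. Products of maps are compositions, and $[h,k]=h^{-1}k^{-1}hk$. A *standard domain* is a set $\{x>C\sqrt{1+|y|}\}$. A *Dulac germ* is a germ of a holomorphic function on a standard domain with a uniform asymptotic expansion
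$$f(z)\sim az+b+\sum_{k\ge1}P_k(z)e^{-\lambda_kz},\qquad a>0,\quad b\in\mathbb C,\quad P_k\in\mathbb C[z],\quad 0<\lambda_k\nearrow\infty .$$
By Ilyashenko [I, §0.3], these germs form a group $\mathcal D$, which contains the return maps of analytic hyperbolic polycycles and embeds in the group $\widehat{\mathcal D}$ of formal series of this form. We call $a$ the *multiplier* and write $b=b(f)$. Let $\mathcal D_0$ be the subgroup of germs $z+o(1)$.

Let $\tau(z)=z+2\pi i$. Its centralizers $\mathcal U\subset\mathcal D$ and $\widehat{\mathcal U}\subset\widehat{\mathcal D}$ consist of the convergent, respectively formal, series $z+b+\sum_{k\ge1}a_ke^{-kz}$. These are the lifts of analytic and formal changes of the transversal coordinate. A germ $f\notin\mathcal U$ is *ramified*. *Analytic* and *formal* conjugacy mean conjugacy by $\mathcal U$ and by $\widehat{\mathcal U}$.

A *strip* is a set $\{y_1<y<y_2\}$ of finite height. A statement holds *on the end* of a strip if it holds for large $x$ on each closed substrip. *Flat* means $O(e^{-Nx})$ for every $N$.

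Let $\phi$ lift an orientation-preserving germ of a homeomorphism of $(\mathbb C,0)$, so that $\phi\tau=\tau\phi$. It is a *topological conjugacy* from $f$ to $g$ if it sends the end of every strip into every standard domain, and $\phi f=g\phi$ on these ends. The first condition just ensures that $g\phi$ is defined for every representative of $g$.

A germ $f$ is *formally* (or *topologically*) *rigid* if every Dulac germ formally (or topologically) conjugate to it is analytically conjugate to it. It is *strongly* rigid if the conjugacy itself always lies in $\mathcal U$.

### Previous results

For subgroups of $\mathrm{Diff}(\mathbb C,0)$, formal rigidity goes back to Cerveau and Moussu [CM], and topological rigidity to Shcherbakov [S] and Nakai [N]. Conjugacy of Dulac germs by larger, ramified groups is studied in [MR] and [P].

For the present problem, the best results I know are those of Panazzolo, Resman and Teyssier [PRT]. They show that the Poincaré maps of complex saddle loops are the *mildly ramified* germs, those with $[\tau,f]\in\mathcal U$. Their rigidity statements are as follows.

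* Germs with $a\ne1$ or $\operatorname{Re}b\neq0$ are strongly formally rigid (Theorem 2.6).
* Theorem D asserts the same for every ramified, mildly ramified germ.
* Such a germ is strongly topologically rigid if an associated subgroup of $\mathrm{Diff}(\mathbb C,0)$ is non-solvable. It is topologically rigid if that subgroup is abelian and $a\notin\mathbb Q$ (§2.6).

They ask whether every ramified, mildly ramified germ is topologically rigid, and whether its multiplier is a topological invariant. For a general Dulac germ, $[\tau,f]$ is itself ramified, so their reduction to $\mathrm{Diff}(\mathbb C,0)$ is unavailable.

### New results

Throughout,
$$G=\langle f,\tau\rangle,\qquad G_0=G\cap\mathcal D_0,\qquad v=[\tau,f].$$
For $\lambda>0$ and $b\in\mathbb C$, put $\alpha=e^{2\pi i\lambda}$ and $\beta=e^{\lambda b}$. When $(\alpha,\beta)\ne(1,1)$, define the *model* $f_{\lambda,b}=z+b+o(1)$ by
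$$\begin{aligned}
W&=e^{\lambda z},& W\circ f_{\lambda,b}&=\beta W+1&&\text{if }\lambda\notin\mathbb Z,\\
W&=e^{\lambda z}+\frac{z}{2\pi i},& W\circ f_{\lambda,b}&=\beta W&&\text{if }\lambda\in\mathbb Z.
\end{aligned}$$

**Theorem 1.** For a ramified Dulac germ $f$, the following are equivalent.

1. $f$ is not strongly formally rigid.
2. $f$ is not formally rigid.
3. $f$ is not topologically rigid.
4. $G$ is isomorphic to the Klein bottle group $\langle s,c\mid scs^{-1}=c^{-1}\rangle$.
5. $f$ is formally conjugate to $f_{n/2,\,2\pi ip/n}$ for integers $n\ge1$ and $p$ with $m=\gcd(n,p)$ odd.

We call such germs *exceptional*. The analytic classes within the formal class in (5) are in bijection with the $m$-tuples in $t\,\mathbb C\{t\}$, up to cyclic permutation.

**Theorem 2.** Let $f$ be a ramified Dulac germ.

(a) A Dulac germ is topologically conjugate to $f$ if and only if it is formally conjugate to $f$. In particular, the multiplier is a topological invariant.

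(b) $f$ is strongly topologically rigid except precisely when it is formally conjugate to $az$, or to a model with $\{\alpha,\beta\}$ contained in $\mathbb R$, $\mu_4$ or $\mu_6$. Here $\mu_k$ is the group of $k$-th roots of unity.

The main analytic step extends the Cerveau–Moussu theorem to the Dulac group.

**Theorem 3.** Let $\hat\psi\in\widehat{\mathcal U}$. If $\hat\psi K\hat\psi^{-1}\subset\mathcal D$ for some non-cyclic subgroup $K\subset\mathcal D_0$, then $\hat\psi$ converges.

**Corollary 4.** Let $f$ be ramified.

(a) If $f$ is mildly ramified, it is exceptional if and only if $f^2$ is unramified.

(b) If $f$ is real, it is exceptional if and only if $\tau f\tau^{-1}=f^{-1}$.

(c) If the return map of a real analytic hyperbolic polycycle is ramified and does not satisfy the identity in (b), then any such return map that is $C^\infty$-conjugate to it is analytically conjugate to it.

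**A correction to [PRT].** The germ $f_{1,\pi i}$ is mildly ramified and exceptional. So Theorem D of [PRT] needs the extra hypothesis that $f^2$ be ramified. In the last case of the proof of [PRT, Theorem 2.9], an identity $F^{2k}=C^n$ in $\mathrm{Diff}(\mathbb C,0)$ is lifted to $f^{2k}=c^n$. The lifted identity holds only up to a power of $\tau$. Indeed, $f_{1,\pi i}^2=\tau c^{-1}$, with $c$ as in Lemma 6 below. Real saddle loops are not affected.

## 2. The structure of $G$

For $h=z+P(z)e^{-\lambda z}+\cdots\in\mathcal D_0$ with $P\neq0$, call $\nu(h)=\lambda$ the *order* and $Pe^{-\lambda z}$ the *leading block*. The germ $h$ is the exponential of a unique formal vector field $\log h=\xi\,\partial_z$ of positive order, which has the same leading block [PRT, Lemma B.1]. We use three facts about nontrivial $h,k\in\mathcal D_0$.

* **(F1)** $\nu([h,k])\ge\nu(h)+\nu(k)$, where $\nu(\mathrm{id})=\infty$.
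* **(F2)** If $g=az+b+o(1)$, then $g^{-1}hg$ has leading block $a^{-1}e^{-\lambda b}P(az+b)e^{-a\lambda z}$.
* **(F3)** $h$ and $k$ commute if and only if $\log k\in\mathbb C\log h$.

The first two follow by substitution. For (F3), commutation is equivalent to the vanishing of the bracket of the logarithms. If the bracket vanishes, the leading blocks have zero Wronskian, so they are proportional, say with ratio $t$. Then $\log k-t\log h$ commutes with $\log h$ and has higher order, so it is zero by the same argument.

It follows that a non-abelian subgroup of $\mathcal D_0$ has trivial centre. Its derived group is also non-abelian: if $k=[h_1,h_2]\ne\mathrm{id}$, then $k$ and $[k,h_1]$ are nontrivial and have different orders. Since $G/G_0$ embeds in the affine group, $G''\subset G_0$. Thus $G$ is solvable if and only if $G_0$ is abelian.

For the models, $W=e^{\lambda\ell}$ with $\ell\in\mathcal D_0$. This shows that they are Dulac germs, and also that:

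**(U)** On a small enough standard domain, $W$ is injective on all discs of some fixed radius.

The group $G$ of a model acts by
$$W\circ h=\chi(h)W+\text{const},\qquad \chi(h)=e^{\lambda b(h)}.$$
By (U), $h$ is determined by $b(h)$ and this affine map. So $G_0$ is identified with a group of translations. It contains $v\ne\mathrm{id}$, which has order $\lambda$.

**Proposition 5.** If $f$ is ramified and $G$ is solvable, then one of the following holds.

* **Type M:** $a\ne1$, and $f$ is analytically conjugate to $az$.
* **Type A:** $a=1$, and $f$ is formally conjugate to a unique model $f_{\lambda,b}$.

*Proof.* Suppose $a\neq1$. Inverting $f$ and conjugating by a translation, we may assume $a>1$ and $b=0$. By (F2) and (F3), the abelian group $G_0$ is trivial. Hence $\tau$ commutes with every $f^{-n}\tau f^n$.

By Peran's Böttcher theorem [P, Theorem C], there is $\varphi\in\mathcal D_0$ with $\varphi f\varphi^{-1}=az$. Then $\sigma=\varphi\tau\varphi^{-1}$ commutes with $a^{-n}\sigma(a^nz)$. If $\sigma-\tau$ had a nonzero leading block $Pe^{-\lambda z}$, comparing blocks would give
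$$e^{-\lambda\delta_n}P(z+\delta_n)=P(z),\qquad\delta_n=2\pi i a^{-n}.$$
This is false for large $n$. So $\sigma=\tau$ and $\varphi\in\mathcal U$.

Suppose $a=1$. Then $v\in G_0$ is nontrivial. Let $\log v=\xi\partial_z$ have leading block $Pe^{-\lambda z}$. By (F3), each $h\in G$ multiplies this field by a constant. Taking $h=\tau$ in (F2) shows that $P$ is constant. Hence
$$h^*(dz/\xi)=e^{\lambda b(h)}\,dz/\xi\qquad(h\in G).$$
In particular $e^{\lambda z}\xi$ is $\tau$-invariant, so it is a power series in $e^{-z}$. Therefore $dz/\xi$ has a primitive
$$\widehat W=e^{\lambda z}U(e^{-z})+rz,\qquad U\in\mathbb C[[t]],\quad U(0)\neq0,$$
with $r=0$ unless $\lambda\in\mathbb Z$. The germs $f$ and $\tau$ act affinely on $\widehat W$. These two affine maps do not commute, because $\widehat W\circ v=\widehat W+1$.

If $\lambda\notin\mathbb Z$, we can therefore rescale $\widehat W$ so that $\widehat W\circ f=\beta\widehat W+1$. If $\lambda\in\mathbb Z$, then $r\ne0$ and $\beta\ne1$. We rescale and add a constant to get $r=1/(2\pi i)$ and $\widehat W\circ f=\beta\widehat W$.

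In both cases $\widehat W=W\circ\hat\psi$ for some $\hat\psi=z+\eta(e^{-z})\in\widehat{\mathcal U}$. Indeed, this equation reads $e^{\lambda\eta}+rt^\lambda\eta=U(t)$, and the formal implicit function theorem applies. So $\hat\psi f\hat\psi^{-1}=f_{\lambda,b}$. Finally, $b$ and $\lambda=\nu(v)$ are formal invariants. ∎

**Lemma 6.** For ramified $f$, conditions (4) and (5) of Theorem 1 are equivalent to each other, to "$G'$ is cyclic", and to "$G_0$ is infinite cyclic". For the model in (5), $G$ is generated by elements $c,s$ with
$$b(c)=0,\quad W\circ c=W+1,\qquad b(s)=\pi i m/\lambda,\quad W\circ s=-W.$$

*Proof.* Condition (4) implies that $G'$ is cyclic. If $G'$ is cyclic or $G_0$ is infinite cyclic, then $G$ is solvable. Type M is impossible: there $G_0$ is trivial, and $G'$ is a nonzero group of translations stable under multiplication by $a^{\pm1}$. In type A, both groups are nonzero groups of translations of $W$, stable under multiplication by $\alpha^{\pm1}$ and $\beta^{\pm1}$. So $\alpha,\beta\in\{\pm1\}$, which is (5).

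Conversely, for the model in (5), $G$ acts on $W$ by maps $w\mapsto\pm w+k$ with $k\in\mathbb Z$, and $k\bmod2$ is a homomorphism. The element $v$ translates by $\pm2$, and $f^{n/m}\tau^{-p/m}\in G_0$ translates by an odd integer. Hence $G_0=\langle c\rangle$. Also $G/G_0\cong b(G)=(\pi im/\lambda)\mathbb Z$. An element $s$ with $b(s)=\pi im/\lambda$ has $\chi(s)=-1$. After multiplying it by a power of $c$, we have $W\circ s=-W$. Then $scs^{-1}=c^{-1}$, which gives (4). ∎

## 3. Proof of Theorem 3

We realize $\hat\psi$ on the infinitely many petals of each element of $K$, and then compare the realizations coming from different elements.

### Petals

The construction is classical; see [MR] for real Dulac germs. We include it because we need estimates that are uniform over all petals.

Let $h\in\mathcal D_0$ have leading block $Pe^{-\lambda z}$, and let $p_0$ be the leading coefficient of $P$. Put
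$$\theta_j=\frac{\arg p_0+j\pi}{\lambda},\qquad S_j=\{|y-\theta_j|<\pi/\lambda\},\qquad \zeta=\lambda z-\log(\lambda P),\qquad w=e^\zeta .$$
The function $\zeta=\lambda z+O(\log|z|)$ is univalent on a right half-plane, and standard domains in $z$ and in $\zeta$ define the same germs. On such a domain,
$$e^{\kappa x}\le|w|\le Ce^{\lambda x}$$
for each $\kappa<\lambda$ and large $x$. On a strip, $\operatorname{Im}\zeta-j\pi=\lambda(y-\theta_j)+o(1)$.

Taylor's formula gives $w\circ h=w+1-P'/(\lambda P)+O(e^{-\varepsilon x})$, and similarly for $h^{-1}$. Thus
$$w\circ h^{\pm1}=w\pm1+\eta_\pm,\qquad \eta_\pm=O\Big(\frac1{\log|w|}\Big),\qquad \frac{d\eta_\pm}{dw}=O\Big(\frac1{|w|\log^2|w|}\Big).\tag{3.1}$$

For $0<\omega<\pi$, the *petal* $V_j$ is the part of $\{|\operatorname{Im}\zeta-j\pi|<\omega\}$ lying in a standard domain of the $\zeta$-plane. That domain is small enough in terms of $\omega$, and is independent of $j$. As $\omega\to\pi$, these petals cover the end of $S_j$. We freely decrease $\omega$ slightly and shrink the domain a finite number of times. *All estimates on petals are uniform in $j$.*

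Let $z\in V_j$, $z_n=h^{(-1)^jn}(z)$ and $w_n=w(z_n)$. We have $|w_0+(-1)^jn|\ge \delta(|w_0|+n)$, with $\delta>0$ depending on $\omega$. By (3.1) and induction, the orbit stays in a slightly larger petal, and
$$|w_n-w_0-(-1)^jn|\le\varepsilon n,\qquad |w_n|\ge \tfrac\delta2(|w_0|+n).\tag{3.2}$$
Here $\varepsilon$ can be made arbitrarily small by shrinking the domain. Moreover $w_n\sim(-1)^jn$ and $\operatorname{Im}z_n\to\theta_j$.

By (3.1) and (3.2), the products $dw_n/dw_0$ converge to $1+O(1/\log|w_0|)$. Fix a base point $z_*\in V_j$. Then $F_j(z)=\lim(w_n(z)-w_n(z_*))$ is a *Fatou coordinate*:
$$F_j\circ h=F_j+1,\qquad dF_j/dw=1+o(1).\tag{3.3}$$
In particular, $F_j$ is univalent on $w$-discs whose radius is a small fixed multiple of $|w|$.

### Sectorial conjugacies

Fix $\hat\psi\in\widehat{\mathcal U}$ and write $\tilde h=\hat\psi h\hat\psi^{-1}$.

**Lemma 7.** Suppose $h\in\mathcal D_0\setminus\{\mathrm{id}\}$ and $\tilde h\in\mathcal D$.

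(a) There are holomorphic maps $\psi_j=\psi_j^h$ on $V_j$ with $\psi_jh=\tilde h\psi_j$. They have the expansion $\hat\psi$, uniformly in $j$.

(b) On $V_j\cap V_{j+1}$ we have $\psi_{j+1}-\psi_j=O(e^{-\delta|w|})$ for some $\delta>0$.

(c) Let $\psi$ be a holomorphic conjugacy from $h$ to $\tilde h$, with expansion $\hat\psi$, on the end of a strip containing the line $y=\theta_j$. Then $\psi=\psi_j$ near the end of that line.

*Proof.* Composing with a translation, assume $\hat\psi=z+o(1)$. Then $h$ and $\tilde h$ have the same leading block, hence the same coordinate $w$. Let $\tilde F_j$ be the Fatou coordinates of $\tilde h$.

(a) Let $u_N\in\mathcal U$ be the truncation of $\hat\psi$ at order $N>3\lambda$. On a standard domain independent of $N$, we have $u_Nh-\tilde hu_N=O(e^{-Nx})$ for large $x$. Put $D_N=\tilde F_j\circ u_N-F_j$. By (3.3),
$$D_N\circ h-D_N=O(|w|^{1-N/\lambda}),\qquad dD_N/dw=o(1).$$
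By (3.2), $D_N(z_n)$ converges. The limit is independent of $z$, since $dw_n/dw_0$ is bounded. It is independent of $N$, since $D_N-D_{N'}\to0$. Subtract this limit from $\tilde F_j$. Summing along orbits now gives $D_N=O(|w|^{2-N/\lambda})$.

Define $\psi_j=\tilde F_j^{-1}\circ F_j$, using the local inverse near $u_N(z)$ for one fixed $N$. It conjugates $h$ to $\tilde h$, and $\psi_j-u_N=O(|w|^{1-N/\lambda})$ for every $N>3\lambda$.

(b) The function
$$d=\tilde F_j\circ\psi_{j+1}-F_j=\tilde F_j\circ\psi_{j+1}-\tilde F_j\circ\psi_j\tag{3.4}$$
is flat and $h$-invariant on the overlap of slightly larger petals. In the coordinate $F_j$, it is therefore bounded and $1$-periodic on a disc of radius comparable to $|w|$ around each point of $V_j\cap V_{j+1}$. So it extends to a horizontal band of comparable width. Its Fourier series shows that its derivative at the centre is $O(e^{-\delta|w|})$. Integrating along a ray to $w=\infty$ gives $d=O(e^{-\delta|w|})$, and (b) follows.

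(c) The function $\tilde F_j\circ\psi-F_j$ is $h$-invariant and tends to $0$. Orbits $(z_n)$ starting far out near the line stay in the strip, so the function vanishes there. ∎

By (c), $\psi_j$ does not depend on $\omega$, and so is defined on the end of $S_j$.

### Comparing two elements

The next lemma is a $\bar\partial$ form of Ilyashenko's Phragmén–Lindelöf principle for cochains [I, §3.6]; see also [PY].

**Lemma 8.** Let $\Theta$ be $C^1$ and flat on a standard domain, with $\bar\partial\Theta=O(\exp(-e^{\kappa x}))$. Then $\Theta=O(\exp(-e^{\kappa'x}))$ on the end of every strip, for all $0<\kappa'<\kappa$.

*Proof.* For large $C$, the map $q(s)=s+C\sqrt{1+s}$ sends the half-plane $H=\{\sigma=\operatorname{Re}s\ge0\}$ into the domain. It has bounded derivative, and $\operatorname{Re}q\ge\sigma+|1+s|^{1/2}$. So $\Theta_1=\Theta\circ q$ satisfies
$$|\bar\partial\Theta_1|\le C_1\exp(-e^{\kappa\sigma})\exp(-\kappa|1+s|^{1/2}).$$
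The last factor is bounded and integrable on $H$. For $N>0$, let $T_N$ be the Cauchy transform of $e^{Ns}\bar\partial\Theta_1$ over $H$. It is continuous, and
$$|T_N|\le C_2M_N,\qquad M_N=\sup_{\sigma\ge0}\exp(N\sigma-e^{\kappa\sigma}),$$
with $C_2$ independent of $N$.

The function $e^{Ns}\Theta_1-T_N$ is holomorphic, and it is bounded because $\Theta$ is flat. So it is bounded by its supremum on $\partial H$, where $|e^{Ns}|=1$. Hence
$$|\Theta_1(s)|\le C_3e^{-N\sigma}(1+M_N),$$
with $C_3$ independent of $N$. Given $s$ with $\sigma\ge1/\kappa$, take $N=\kappa e^{\kappa\sigma}$. The supremum $M_N$ is then attained at $\sigma$, so $|\Theta_1(s)|\le2C_3\exp(-e^{\kappa\sigma})$. Finally, the end of any strip lies in $q(H)$, and $\sigma=x-O(\sqrt x)$ there. ∎

**Lemma 9.** Let $h,k\in\mathcal D_0$ have the same order $\lambda$, with $\tilde h,\tilde k\in\mathcal D$. If $|\theta_j^h-\theta_l^k|<\pi/\lambda$, then $\psi_j^h=\psi_l^k$ on the end of $S_j^h\cap S_l^k$.

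*Proof.* Take $\omega$ close to $\pi$. Glue all the maps $\psi^h_j$ with a partition of unity in $\operatorname{Im}\zeta$ that has bounded derivatives. This gives a smooth function $\Psi^h$ on a standard domain, with expansion $\hat\psi$. By Lemma 7(b), both $\bar\partial\Psi^h$ and $(\Psi^h-\psi_j^h)|_{V_j}$ are $O(\exp(-e^{\kappa x}))$ for every $\kappa<\lambda$. Define $\Psi^k$ in the same way.

Lemma 8 applies to $\Psi^h-\Psi^k$. So $\psi_j^h-\psi_l^k=O(\exp(-e^{\kappa x}))$ for every $\kappa<\lambda$, on a half-strip of fixed height greater than $\pi/\lambda$. By Watson's lemma, a holomorphic function with this bound on a half-strip of height greater than $\pi/\kappa$ is zero. ∎

*Proof of Theorem 3.* We first find a nontrivial $h\in K$ with $\psi_j^h=\psi_{j+1}^h$ for all $j$.

*Case 1: $K$ contains nontrivial $h,k$ with $\nu(h)<\nu(k)$.* Then $h$ and $hk$ have the same leading block, so $\psi^h_j=\psi_j^{hk}$ by Lemma 9. Hence every $\psi_j^h$ also conjugates $k$ to $\tilde k$. The strip $S^h_j\cap S^h_{j+1}$ has height $\pi/\nu(h)>\pi/\nu(k)$, so it contains a line $y=\theta^k_l$. Lemma 7(c), applied to $k$, gives $\psi_j^h=\psi_{j+1}^h$.

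Otherwise, all nontrivial elements of $K$ have the same order, and $K$ is abelian by (F1). Fix $h\ne\mathrm{id}$. By (F3), $\log k=t(k)\log h$, where $t$ embeds $K$ in $\mathbb C$.

*Case 2: some $t(k)$ is not real.* Then for each $j$, some $\theta_l^k$ lies strictly between $\theta_j^h$ and $\theta^h_{j+1}$. Lemma 9 gives $\psi_j^h=\psi_l^k=\psi^h_{j+1}$.

*Case 3: $t(K)\subset\mathbb R$.* This subgroup is non-cyclic, hence dense. By Lemma 9, each $\psi_j^h$ conjugates every $k\in K$ to $\tilde k$. The function $F_j\circ k-F_j$ is $h$-invariant and tends to $t(k)$, so it equals $t(k)$. The same holds for $\tilde F_j$ and $\tilde k$. So the function $d$ of (3.4), in the coordinate $F_j$, has every $t(k)$ as a period far enough out. For $|t(k)|<1$, the identity theorem extends this periodicity to a region independent of $k$. Thus $d$ is constant. Being flat, it is zero.

In every case the $\psi_j^h$ glue to a map $\psi$ on the ends of all strips. Put $k=\tau h\tau^{-1}$. Since $\hat\psi$ commutes with $\tau$, we have $\tilde k=\tau\tilde h\tau^{-1}\in\mathcal D$. The map $\tau\psi\tau^{-1}$ has expansion $\hat\psi$ and conjugates $k$ to $\tilde k$. By Lemmas 7(c) and 9, it equals $\psi$. So $\psi-z$ is a bounded holomorphic function of $e^{-z}$ on a punctured disc, and $\hat\psi$ converges. ∎

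**Corollary 10.** A ramified germ that does not satisfy (5) is strongly formally rigid.

*Proof.* Suppose $g=\hat\psi f\hat\psi^{-1}\in\mathcal D$. Then $\hat\psi G\hat\psi^{-1}=\langle g,\tau\rangle\subset\mathcal D$. If $f$ is not of type M, then $G_0$ is non-cyclic by §2, and Theorem 3 applies. In type M, both $f$ and $g$ are analytically conjugate to $az$. The centralizer of $az$ in $\widehat{\mathcal U}$ is trivial, as one sees by comparing constant terms and then leading blocks. So $\hat\psi$ converges in this case too. ∎

## 4. The exceptional classes

Let $f=f_{\lambda,b}$ be the model in (5), so $\lambda=n/2$, and let $c,s$ be as in Lemma 6. We use the strips $S_j$ of $c$, for which $\theta_j=j\pi/\lambda$. An element $h\in G$ shifts their indices by $k(h)=\lambda b(h)/(\pi i)$. Thus $k(\tau)=n$, $k(f)=p$ and $k(s)=m$.

Let $\mathcal N=\{\hat\psi\in\widehat{\mathcal U}:\hat\psi f\hat\psi^{-1}\in\mathcal D\}$, and let $Z$ be the centralizer of $f$ in $\widehat{\mathcal U}$. The analytic classes in the formal class of $f$ are the double cosets $\mathcal U\backslash\mathcal N/Z$.

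**The invariant.** For $\hat\psi\in\mathcal N$, put $\psi_j=\psi_j^c$ and $E_j=\psi_j^{-1}\psi_{j+1}$. Since $G$ normalizes $\langle c\rangle$, Lemma 7(c) gives
$$\psi_{j+k(h)}h=\tilde h\psi_j,\qquad E_{j+k(h)}h=hE_j\qquad(h\in G).\tag{4.1}$$
The map $E_j$ commutes with $c$, and $E_j-z$ is flat. On the end of $S_j\cap S_{j+1}$ we have $(-1)^j\operatorname{Im}W\to+\infty$. Hence
$$W\circ E_j=W+e_j(W),\qquad e_j(w)=(-1)^j\varphi_j\big(e^{(-1)^j2\pi iw}\big),\qquad\varphi_j\in t\,\mathbb C\{t\}.\tag{4.2}$$
The relation $E_{j+m}s=sE_j$ reads $e_{j+m}(w)=-e_j(-w)$. As $m$ is odd, this says $\varphi_{j+m}=\varphi_j$. So $\hat\psi$ determines a tuple $(\varphi_j)_{j\in\mathbb Z/m}$.

Composing $\hat\psi$ on the left with an element of $\mathcal U$ does not change the tuple. Conversely, suppose $\hat\psi$ and $\hat\psi^*$ give the same tuple. Then the maps $\psi^*_j\psi_j^{-1}$ glue, and the result commutes with $\tau$ by (4.1). So $\hat\psi^*\hat\psi^{-1}\in\mathcal U$.

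**Every tuple occurs.** Given a tuple, define $E_j=z+o(1)$ by (4.2). By (U), the second relation in (4.1) holds for $c$ and $s$, hence for all of $G$.

In the variable $e^{-z/2}$, the germ $c$ is the time-one map of a holomorphic vector field, and it is parabolic with $2n$ petals. We apply the Écalle–Voronin realization theorem ([V], [Ma], [IY, §21]), which in our coordinate says the following.

> Let $E_j$ be holomorphic on the end of $S_j\cap S_{j+1}$, with $E_j-z$ flat, $E_jc=cE_j$ and $E_{j+2n}\tau^2=\tau^2E_j$. Then there are holomorphic maps $\psi_j$ on the ends of the $S_j$, with a common expansion $\hat\psi=z+\sum_{k\ge1} a_ke^{-kz/2}$, such that $\psi_{j+1}=\psi_jE_j$ and $\psi_{j+2n}\tau^2=\tau^2\psi_j$.

The maps $\psi_{j+n}\tau\psi_j^{-1}$ glue to a map $\tilde\tau=z+2\pi i+o(1)$ with $\tilde\tau^2=\tau^2$. In the variable $e^{-z/2}$, this is a holomorphic involution with derivative $-1$, so it is linearizable. Composing all the $\psi_j$ with the linearization, we may assume $\tilde\tau=\tau$. Then $\hat\psi\in\widehat{\mathcal U}$.

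Now restrict to closed substrips of a fixed size. By periodicity, the maps $\psi_j$ and $E_j$ are defined for $x>R$ with $R$ independent of $j$, their expansions are uniform in $j$, and (4.2) holds there. By (U), the identities $E_{j+p}f=fE_j$ hold within a single standard domain. So the maps $\psi_{j+p}f\psi_j^{-1}$ glue to a holomorphic function on a standard domain, with uniform expansion $\hat\psi f\hat\psi^{-1}$. Thus $\hat\psi\in\mathcal N$, and its tuple is the given one.

**The action of $Z$.** An element $r\in Z$ commutes with $c$, so $W\circ r=W+\text{const}$. It commutes with $s$, so the constant is zero. Thus $r$ is a power of $r_0=\ell^{-1}\circ(\ell+2\pi i/\lambda)$. Conversely, $r_0$ commutes with $G$ by (U).

Replacing $\hat\psi$ by $\hat\psi r_0$ replaces $\psi_j$ by $\psi_{j+2}r_0$, and hence $\varphi_j$ by $\varphi_{j+2}$. Since $m$ is odd, this shift generates all cyclic permutations.

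This proves the last assertion of Theorem 1, and so (5)⇒(2). The implication (2)⇒(1) is trivial. With Lemma 6 and Corollary 10, conditions (1), (2), (4) and (5) are therefore equivalent. The equivalence of (2) and (3) will follow from Theorem 2(a).

**Lemma 11.** Let $g\in\mathcal D$ be formally conjugate to the exceptional model $f$. Then there is a topological conjugacy $\phi=z+\text{const}+o(1)$ with $\phi f=g\phi$ on a whole standard domain.

*Proof.* Let $\psi_j$ and $e_j$ be associated with a formal conjugacy from $f$ to $g$. Choose a smooth function $\varrho$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For large $R$, define $L_j=z+o(1)$ far out on $|y-\theta_j|\le2\pi/(3\lambda)$ by
$$W\circ L_j=W+\varrho\big((-1)^j\operatorname{Im}W-R\big)\,e_j(W).$$
Far out on the overlap of the $j$-th and $(j+1)$-th strips, $L_j=E_j$ and $L_{j+1}=\mathrm{id}$. So the maps $\psi_jL_j$ glue to a map $\phi$.

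By (U), $L_{j+k(h)}h=hL_j$ for $h\in G$. Taking $h=\tau$ shows that $\phi$ is defined on a half-plane and commutes with $\tau$. Taking $h=f$, with the same uniformity as above, gives $\phi f=g\phi$ on a standard domain. For large $R$ and $x$, the differential of $\phi$ is uniformly close to the identity. So $\phi$ is injective on a half-plane and preserves orientation. ∎

Corollary 10 and Lemma 11 show that formally conjugate ramified germs are topologically conjugate.

## 5. Proof of Theorem 2

Let $\phi$ be a topological conjugacy from a ramified germ $f$ to $g\in\mathcal D$. For a word $h$ in $f,\tau$, let $\tilde h$ now denote the same word in $g,\tau$. Then $\phi h=\tilde h\phi$ on the end of every strip. By the identity theorem, $h\mapsto\tilde h$ is an isomorphism $G\to\tilde G=\langle g,\tau\rangle$. In particular, $g$ is ramified.

### 5.1. If $G$ is non-solvable, then $\phi\in\mathcal U$

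We use the limit flows of Shcherbakov [S] and Nakai [N].

**Lemma 12.** Let $h,k\in G''$ be nontrivial, with $\nu(k)>\nu(h)$ and $\nu(\tilde k)>\nu(\tilde h)$. Let $F$ be a Fatou coordinate of $h$ on a petal. There is a constant $u$ with $|u|=1$ such that, near each point far enough out in the petal, $\phi$ conjugates the real flow of $(u/F')\partial_z$ to the real flow of a holomorphic vector field.

*Proof.* Replacing $h$ by $h^{-1}$ if necessary, assume that the petal is $V_j$ with $j$ even. Let $Pe^{-\lambda z}$ and $Qe^{-\mu z}$ be the leading blocks of $h$ and $k$. By (3.3),
$$F\circ k-F=(1+o(1))\,(Q/P)\,e^{-(\mu-\lambda)z}.$$
For a small disc $D$ in the petal, the diameter of $h^n(D)$ tends to $0$ and its imaginary part tends to $\theta_j$. So, uniformly on $D$, the maps $k_n=h^{-n}kh^n$ satisfy
$$F\circ k_n=F+\varepsilon_n(u+o(1)),\qquad 0<\varepsilon_n\to0,$$
where $|u|=1$ and $u$ is independent of $D$.

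For $z\in D$, the orbit $\tilde h^n\phi(z)=\phi h^n(z)$ eventually lies in every standard domain. Along it, (3.1) gives $\tilde w_n\sim n$ and $\tilde\zeta_{n+1}-\tilde\zeta_n\to0$. So it eventually lies in a single petal of $\tilde h$ of even index. Shrink $D$, and pull back the Fatou coordinate of that petal to a coordinate $\tilde F$ near $\phi(D)$. As before,
$$\tilde F\circ\tilde k_n=\tilde F+\tilde\varepsilon_n(\tilde u+o(1)),$$
and $\phi k_n=\tilde k_n\phi$.

Put $\delta_n=\max(\varepsilon_n,\tilde\varepsilon_n)$. Along a subsequence, $(\varepsilon_n,\tilde\varepsilon_n)/\delta_n\to(A,\tilde A)\ne(0,0)$. Iterate $\lfloor t/\delta_n\rfloor$ times and pass to the limit. In the coordinates $F$ and $\tilde F$, this gives
$$\phi(w+tAu)=\phi(w)+t\tilde A\tilde u$$
for small real $t$. Since $\phi$ is an injective map, both $A$ and $\tilde A$ are nonzero. ∎

The group $G''\subset\mathcal D_0$ is non-abelian, so it has trivial centre. Choose nontrivial $h_1,\dots,h_5\in G''$ such that each $h_{r+1}$ is a commutator of $h_r$ with an element of $G''$. By (F1), the orders $\lambda_r=\nu(h_r)$ strictly increase, and so do the orders of the $\tilde h_r\in\tilde G''$.

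Each horizontal line has a half-strip neighbourhood $B$ of its end that lies in a petal of each of $h_1,\dots,h_4$. Apply Lemma 12 to the pairs $(h_r,h_{r+1})$. We get four holomorphic fields $\xi_r\partial_z$ on $B$ whose real flows $\phi$ locally conjugates to real flows of holomorphic fields $\tilde\xi_r\partial_z$. By (3.3) and Cauchy's estimates, as $x\to\infty$,
$$\xi_r/|\xi_r|\to c_re^{-i\lambda_ry},\qquad \xi_r'/\xi_r\to-\lambda_r,\qquad |c_r|=1.$$

Consider the real-analytic function
$$\Delta=\det\big(\xi_r,\ \xi_r',\ \overline{\xi_r},\ \overline{\xi_r'}\big)_{1\le r\le4}.$$
The quotient $\Delta/\prod|\xi_r|$ tends to a finite exponential sum in $y$. Expand it along the first two columns. The highest frequency $\lambda_3+\lambda_4-\lambda_1-\lambda_2$ occurs exactly once, with a coefficient of modulus $(\lambda_2-\lambda_1)(\lambda_4-\lambda_3)\neq0$. So $\Delta\not\equiv0$ on $B$.

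Near a point where $\Delta\ne0$, two of the $\xi_r$ are linearly independent over $\mathbb R$. Composing their flows gives a real-analytic chart, which shows that $\phi$ is real-analytic there. Put $X_r=\xi_r\partial_z+\overline{\xi_r}\partial_{\bar z}$. Differentiate $X_r\phi=\tilde\xi_r\circ\phi$ with respect to $z$ and to $\bar z$, and eliminate $\tilde\xi_r'\circ\phi$. This gives
$$\phi_{\bar z}\,X_r\phi_z-\phi_z\,X_r\phi_{\bar z}+\big(\xi_r'-\overline{\xi_r'}\big)\phi_z\phi_{\bar z}=0\qquad(r=1,\dots,4).$$
This is a linear relation among the columns of the matrix defining $\Delta$. All its coefficients must vanish, so $\phi_z\phi_{\bar z}=0$. As $\phi$ is real-analytic and preserves orientation, it is holomorphic near the point.

The set $\{\Delta=0\}$ is a locally finite union of points and analytic arcs. It is therefore removable for the continuous function $\phi$, which is thus holomorphic on $B$. Finitely many such half-strips cover the far part of $0\le y\le2\pi$. Since $\phi$ commutes with $\tau$, it lies in $\mathcal U$.

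### 5.2. If $G$ is solvable, then $f$ and $g$ are formally conjugate

**Type M.** Suppose one of the two germs is of type M. For $az$, the commutator $v$ is the translation by $2\pi i(a^{-1}-1)$. So both $v$ and $\tilde v$ commute with $\tau$, and they descend to topologically conjugate germs of $(\mathbb C,0)$. One of these is conjugate to a rotation. In type A the other would be a nontrivial parabolic germ, which has nonzero orbits tending to $0$. So both germs are of type M.

We may then take $f=az$ and $g=\tilde az$. The function $\phi-z$ is bounded on vertical lines. Iterating $\phi v=\tilde v\phi$ gives $a=\tilde a$.

**Type A.** By Corollary 10 and Lemma 11, we may assume that $f=f_{\lambda,b}$ and $g=f_{\tilde\lambda,\tilde b}$. Multiply $W$ and $\tilde W$ by constants so that $v$ and $\tilde v$ act by $w\mapsto w+1$. Put $\Phi=\tilde W\circ\phi$. For $h\in G$,
$$W\circ h=\chi(h)W+\text{const},\qquad \Phi\circ h=\tilde\chi(h)\Phi+\text{const},\tag{5.1}$$
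where $\tilde\chi(h)=e^{\tilde\lambda b(\tilde h)}$. The element $hvh^{-1}$ translates $W$ by $\chi(h)$ and $\Phi$ by $\tilde\chi(h)$.

*Case 1: some $\chi(h)$ is not real.* Let $L$ be the $\mathbb R$-linear map with $L(1)=1$ and $L(\chi(h))=\tilde\chi(h)$. On the end of a narrow strip, $W$ is a coordinate whose image is asymptotically a sector. There $\Phi-L(W)$ has periods $1$ and $\chi(h)$, so it is the restriction of a continuous doubly periodic function. Hence $\Phi=L(W)+O(1)$ on the end of every strip.

By (5.1), $L(\chi(h)w)=\tilde\chi(h)L(w)$ for all $w$. Since $\chi(h)\notin\mathbb R$ and $L(1)=1$, this forces $L(w)=w$ or $L(w)=\bar w$. Taking logarithms, $\tilde\lambda\phi(z)$ equals $\lambda z$ or $\lambda\bar z$, up to a constant and $o(1)$. The relation $\phi\tau=\tau\phi$ excludes the second option and gives $\lambda=\tilde\lambda$. Then $\phi f=g\phi$ gives $b=\tilde b$.

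*Case 2: $\chi(G)\subset\mathbb R$.* Use the directions $\theta_j$ of $v$. A *$j$-channel* is the component asymptotic to $y=\theta_j$ of a set
$$\{|\operatorname{Im}W|\le M,\ (-1)^j\operatorname{Re}W\ge R\},$$
where $R$ is as large as needed. The function $\Phi-W$ is continuous and $v$-invariant, so it is bounded on each channel. By connectedness, $\phi$ maps $j$-channels into $\sigma(j)$-channels of $\tilde W$, for some map $\sigma:\mathbb Z\to\mathbb Z$.

An element $h\in G$ maps $j$-channels into $(j+k(h))$-channels, where $k(h)=\lambda\operatorname{Im}b(h)/\pi\in\mathbb Z$. Comparing (5.1) with $\Phi=W+O(1)$ gives $\tilde\chi=\chi$. With $\tilde k$ defined in the same way for $g$, we get
$$\sigma(j+k(h))=\sigma(j)+\tilde k(h).\tag{5.2}$$

We claim that $\sigma$ is bijective. Let $\Gamma$ be the central curve of a channel. Both $\Gamma$ and $\phi(\Gamma)$ have bounded imaginary part. The preimage under $\phi$ of a far half-strip is connected, lies far to the right, and misses $\tau^l\Gamma$ for all large $|l|$. So it too has bounded imaginary part. Hence $\phi^{-1}$ is a topological conjugacy from $g$ to $f$, and it induces the inverse of $\sigma$.

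For $h=\tau$, (5.2) says that $\sigma$ conjugates the shifts of $\mathbb Z$ by $2\lambda$ and by $2\tilde\lambda$. Counting orbits gives $\lambda=\tilde\lambda$. Then $\sigma(j)-j$ is bounded, so $k(f)=\tilde k(f)$. Together with $\chi(f)=\tilde\chi(f)$, this gives $b=\tilde b$.

This proves Theorem 2(a) and completes the proof of Theorem 1.

### 5.3. Strong topological rigidity

Non-solvable $G$ was treated in §5.1, and exceptional germs are not even topologically rigid. By Proposition 5 and Corollary 10, it remains to consider $az$ and the models.

The map $x+iy\mapsto2x+iy$ commutes with $az$ and with $\tau$. So $az$ is not strongly rigid.

Consider a model with $\{\alpha,\beta\}$ contained in none of $\mathbb R$, $\mu_4$, $\mu_6$. The closure of the additive group generated by $\chi(G)$ is invariant under multiplication by a non-real number. So it is a lattice or all of $\mathbb C$. It is not a lattice, because the multipliers preserving a lattice form a subgroup of $\mu_4$ or $\mu_6$. In Case 1 above, we found $L=\mathrm{id}$ and $\tilde\chi=\chi$. So the doubly periodic function $\Phi-W$ has every $\chi(h)$ as a period, and is constant. Thus $\phi\in\mathcal U$.

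For each remaining model, there is a non-holomorphic homeomorphism $T$ of $\mathbb C$ commuting with the affine action of $G$ on $W$ (normalized as in §1).

* If $\alpha,\beta\in\mathbb R$, take $T(w)=\operatorname{Re}w+2i\operatorname{Im}w$.
* Otherwise, the action is by a discrete group of isometries. Take an equivariant $T\neq\mathrm{id}$ supported on the orbit of a small disc.

Define $\phi$ by $\ell\circ\phi=\ell+\lambda^{-1}\operatorname{Log}(T(W)/W)$. This is a lift of $T$ near infinity, so it is injective and preserves orientation. For $h\in G$, the maps $\phi h$ and $h\phi$ differ by $o(1)$ and have the same image under $W$. They agree by (U). So $\phi$ is a non-holomorphic topological conjugacy from $f$ to itself. This proves Theorem 2(b). ∎

## 6. Proof of Corollary 4

(a) If an exceptional model is mildly ramified, then $\tau$ commutes with $v$. So $\alpha=1$ and $\beta=-1$. Then $W\circ f^2=W$, and $f^2$ commutes with $\tau$.

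Conversely, suppose $\tau$ commutes with $v$ and with $f^2$. From $\mathrm{id}=[\tau,f^2]=v\,f^{-1}vf$, we see that $f$ inverts $v$. So $G'=\langle v\rangle$, and Lemma 6 applies.

(b) For a real exceptional germ, $b$ is real. So $p=0$ and $n$ is odd, and the model satisfies $\tau f\tau^{-1}=f^{-1}$. Conversely, this identity gives $G'=\langle f^2\rangle$, and Lemma 6 applies. Since $\alpha=-1$ here, a real exceptional germ is never mildly ramified.

(c) The Taylor series of a smooth conjugacy is a real formal conjugacy. It converges by (b) and Theorem 1. ∎

## References

[CM] D. Cerveau, R. Moussu, *Groupes d'automorphismes de $(\mathbb C,0)$ et équations différentielles $y\,dy+\cdots=0$*, Bull. Soc. Math. France 116 (1988), 459–488.

[I] Yu. Ilyashenko, *Finiteness Theorems for Limit Cycles*, Transl. Math. Monogr. 94, AMS, 1991.

[IY] Yu. Ilyashenko, S. Yakovenko, *Lectures on Analytic Differential Equations*, Grad. Stud. Math. 86, AMS, 2008.

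[Ma] B. Malgrange, *Travaux d'Écalle et de Martinet–Ramis sur les systèmes dynamiques*, Séminaire Bourbaki, exposé 582, Astérisque 92–93 (1982).

[MR] P. Mardešić, M. Resman, *Analytic moduli for parabolic Dulac germs*, arXiv:1910.06129.

[N] I. Nakai, *Separatrices for nonsolvable dynamics on $\mathbb C,0$*, Ann. Inst. Fourier 44 (1994), 569–599.

[P] D. Peran, *Normalization of strongly hyperbolic logarithmic transseries and complex Dulac germs*, arXiv:2302.14527.

[PRT] D. Panazzolo, M. Resman, L. Teyssier, *Rigidity of saddle loops*, arXiv:2112.15058, version of Spring 2025.

[PY] J. Palma-Márquez, M. Yeung, *A Maximum Modulus Theorem for functions admitting Stokes phenomena, and specific cases of Dulac's Theorem*, arXiv:2410.07532.

[S] A. A. Shcherbakov, *Topological and analytic conjugation of noncommutative groups of germs of conformal mappings*, Trudy Sem. Petrovsk. 10 (1984).

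[V] S. M. Voronin, *Analytic classification of germs of conformal mappings $(\mathbb C,0)\to(\mathbb C,0)$ with identity linear part*, Funct. Anal. Appl. 15 (1981), 1–13.
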